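\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{defi}{Definition}
\newtheorem{innerthm}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{maincor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathscr U}
\newcommand{\M}{\mathcal M}
\newcommand{\Hy}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathbb L}
\newcommand{\V}{\mathbf V}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\sPic}{\mathscr P\mathit{ic}}
\newcommand{\ka}{\kappa}

\title[Chow rings of universal moduli spaces of semistable bundles]{Rational Chow rings of universal moduli spaces of semistable bundles in every genus}
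\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14D20, 14H60, 14L24}

\begin{document}
\begin{abstract}
We identify the rational Chow ring of the universal moduli space of semistable bundles inside the Chow ring of the moduli stack, in every rank, degree and genus. This comes from a descent criterion valid for all good quotients of smooth varieties. In rank two and even degree we deduce, over the hyperelliptic locus of every genus, presentations of the Chow rings of the moduli space and of its stable locus, and we determine the Chow groups. Over $\M_g$ we describe the Chow ring by a morphism between two explicit motives, and we compute its Hilbert series for $g=3$.
\end{abstract}
\maketitle

\section{Introduction}
\noindent Let $g\geq2$. We write $\U(r,d,g)\to\M_g$ for the stack of semistable bundles of rank $r$ and degree $d$, and $U(r,d,g)$ for its good moduli space. Saha \cite{Sah1} computed $A^*(U(2,d,2))$ together with its image in $A^*(\U(2,d,2))$. For even $d$, his Theorem A and Corollary A.1 give
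\[A^*(U(2,d,2))\simeq\Q[\nu,\tilde Z]/(\nu^4,\tilde Z^3),\qquad A^*(U^s(2,d,2))\simeq\Q[\tilde Z]/(\tilde Z^3),\]
where $U^s$ is the stable locus. Larson \cite{Lar} had treated rank one over the hyperelliptic locus $\Hy_g$. The rank two stack was then computed in genus two by Saha \cite{Sah2}, and over every $\Hy_g$ by Ghosh and Saha \cite{GS}, who also decompose the relative motive of the odd degree moduli space.

The main results of these later papers concern the stack, or the moduli space for coprime $r$ and $d$. We study the moduli space without a coprimality assumption. In general its singularities are worse than finite quotient singularities. Its Chow ring $A^*$ is therefore the operational ring of \cite[Chapter 17]{Ful}, which has to be distinguished from the Chow groups $A_*$.

Let $B\to\M_g$ be a family of curves over a smooth base (see the Notation below). We write $\U_B(r,d)$ for the stack of semistable bundles on this family, and $U_B(r,d)$ for its good moduli space. Whenever $r=r_1+r_2$ with $r_1>0$, $r_2\geq 0$ and $d_i=r_id/r\in\mathbb Z$, we have a morphism
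\[\mu_{r_1}:\U_B(r_1,d_1)\times_B\U_B(r_2,d_2)\times B\Gm\to\U_B(r,d),\qquad(E_1,E_2,\ell)\mapsto(E_1\otimes\ell)\oplus E_2.\]
Pullbacks along $\mu_{r_1}$ are polynomials in $c_1(\ell)$.

\begin{mainthm}{A}\label{A}
For all $r,d,g$ and $B$, pullback identifies $A^*(U_B(r,d))$ with the ring of classes $x\in A^*(\U_B(r,d))$ such that every $\mu_{r_1}^*x$ is independent of $c_1(\ell)$.
\end{mainthm}

\noindent We prove such a criterion for every good quotient of a smooth variety (Theorem \ref{descent}). In codimension one it amounts to Kempf's descent lemma \cite{DN}. For properly stable quotients, Edidin and Satriano \cite{ES} proved that the pullback is injective and gave a necessary condition for lying in its image. The new point is the determination of the image.

In rank two the criterion can be solved. Let $\mathcal P=\Q[\theta,\alpha,\beta,\sigma,\gamma]$, with generators of degrees $1,1,2,2,3$. They stand for tautological classes defined in \S\ref{taut}. Put $\xi=\alpha\beta-\gamma$, and define $p_k,\zeta_n,\varphi_n\in\mathcal P$ by $\zeta_0=1$, $\zeta_n=0$ for $n<0$, and
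\begin{equation}\label{polys}
\sum_kp_kz^k=(1+\sigma z+\theta\gamma z^2)^{g+1},\quad n\zeta_n=2\alpha\zeta_{n-1}+n\beta\zeta_{n-2}-2\gamma\zeta_{n-3},\quad\varphi_n=\zeta_n-\beta\zeta_{n-2}.
\end{equation}
Let $I\subset\mathcal P$ be the ideal generated by $p_{g-1}$ and by
\[p_k\theta^{g-k+1},\quad p_k\zeta_{g-k-1},\quad p_k\zeta_{g-k},\quad p_k\zeta_{g-k+1}\qquad(0\leq k\leq g-2).\]
With $[n]_q=1+q+\dots+q^{n-1}$ and the Gaussian binomial coefficients, put
\[s_g(q)=\sum_{k=0}^{g-2}q^{2k}\,[g-k+1]_q\binom{g-k+1}{3}_q.\]

\begin{mainthm}{B}\label{B}
Let $g\geq2$, let $d$ be even, and let $U=U_{\Hy_g}(2,d)$. Then
\[A^*(U)\simeq\frac{\Q[\theta,\alpha]+\xi\mathcal P}{(\theta^{g+1},\varphi_{g+1})+\xi I},\]
where the ideal is taken in the subring $\Q[\theta,\alpha]+\xi\mathcal P$ of $\mathcal P$. Its Hilbert series is $[g+1]_q^2+q^3s_g(q)$.
\end{mainthm}

\begin{maincor}{B.1}\label{B1}
We have $A^*(U^s)\simeq\mathcal P/I$. This ring has Hilbert series $s_g(q)$ and is Gorenstein, with socle in degree $4g-6$.
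\end{maincor}

\begin{maincor}{B.2}\label{B2}
For every $i\in\mathbb Z$, cap product followed by pushforward to the base gives a perfect pairing $A^i(U)\times A_{2g-1+i}(U)\to A_{2g-1}(\Hy_g)=\Q$.
\end{maincor}

\noindent For $g=2$ these specialize to the two rings of \cite{Sah1} displayed above; see \S\ref{kappa}.

Away from $\Hy_g$, the Gross--Schoen cycle obstructs the descent of $\xi$. Let $J\to\M_g$ be the Jacobian, $\V_k$ the primitive part of the relative motive $h^k(J)$, and $\LL$ the Lefschetz motive. Put
\[\mathbf K=[g+1]_\LL\oplus\bigoplus_{k=0}^{g-2}\V_k\otimes\LL^{k+3}\binom{g-k+1}{3}_\LL,\qquad
\mathbf Q=\bigoplus_{\substack{0<m<k\leq g\\ m\equiv k\bmod2}}\V_k\otimes\LL^m[g-k+1]_\LL.\]

\begin{mainthm}{C}\label{C}
Let $d$ be even. There is a morphism $\delta:\mathbf K\to\mathbf Q$ over $\M_g$, zero on the cohomology of the fibers, such that for every $B$ there is an exact sequence
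\[0\to A^*(U_B(2,d))\to A^*(B,h(J)\otimes\mathbf K)\xrightarrow{1\otimes\delta}A^*(B,h(J)\otimes\mathbf Q).\]
For $g\geq3$ we have $\delta\neq0$.
\end{mainthm}

\begin{maincor}{C.1}\label{C1}
For even $d$, the Hilbert series of $A^*(U(2,d,3))$ is
\[1+3q+6q^2+8q^3+10q^4+11q^5+13q^6+12q^7+7q^8+3q^9+q^{10}.\]
\end{maincor}

\noindent A related topological result is due to Cappell, Lee and Miller \cite{CLM}. They computed the Betti numbers of the $SU(2)$ representation space of a surface and showed that the Torelli group can act nontrivially on its homology. We do not obtain closed presentations in rank at least three, and we do not evaluate the kernel in Theorem \ref{C} over $\M_g$ for $g\geq4$.

\subsection{Outline of the paper}
The results we quote are collected in \S\ref{background}. Theorem \ref{A} is proved in \S\ref{anyrank}, by induction along Kirwan's partial desingularization. In \S\ref{even} we solve its condition in the cohomology of one fiber, and then lift the solution to Chow groups. The generators are written in terms of twisted kappa classes in \S\ref{kappa}.

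\section*{Notation}
\noindent We work over $\mathbb C$. Chow groups, motives and cohomology have coefficients in $\Q$. Varieties and reductive groups need not be connected. A base $B$ is the stack quotient of a smooth quasi-projective variety by a finite group, with a morphism to $\M_g$. Level structures show that $\M_g$ and $\Hy_g$ are of this form. We denote the universal curve and its base changes by $\pi:\C\to\M_g$, and the relative canonical class by $K$. Products of families are taken over the base, and a subscript $C$ denotes the fiber over a curve $C$. We write $\sPic^e$ for the Picard stack, $\Pic^e$ for its rigidification, and $\Sp=\Sp_{2g}$.

\section{Background and known results}\label{background}
\subsection{Chow rings of quotients}
Let a reductive group $G$ act on a smooth variety $Y$ with a good quotient $p:Y\to X$. There is a pullback $p^*:A^*(X)\to A^*_G(Y)=A^*([Y/G])$. If all stabilizers are finite, then the action is proper and $p^*$ is an isomorphism \cite[Theorem 4]{EG}.

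\begin{theorem}[{\cite[Theorems 2.3 and 3.1]{Kim}}]\label{kimura}
Pullback of operational classes along a proper surjection is injective. If $X'\to X$ is proper and an isomorphism away from a closed subset $T\subset X$ with preimage $T'$, then
\[0\to A^*(X)\to A^*(X')\oplus A^*(T)\to A^*(T')\]
is exact, the last map being the difference of the pullbacks.
\end{theorem}

\noindent The sequence is Kimura's descent theorem for the cover $X'\sqcup T\to X$.

Suppose now that $[Y/G]$ is connected and that the dimension of the stabilizers is not constant. The locus $Z\subset Y$ where it is maximal is closed and smooth. Let $\tilde Y$ be the blowup along $Z$, with exceptional divisor $E$. Let $Y'\subset\tilde Y$ be the complement, possibly empty, of the strict transform of $p^{-1}(p(Z))$.

\begin{theorem}\label{kirwan}
\begin{enumerate}
\item \cite{Kir2,Rei,ER} The set $Y'$ is the semistable locus for $\mathcal O(-E)$ relative to $X$. It has a good quotient $X'$, and $X'\to X$ is projective and an isomorphism away from $p(Z)$. The maximal dimension of a stabilizer is smaller on $Y'$ than on $Y$.
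\item \cite[\S\S12--13]{Kir1}, \cite[\S2.1]{HL} Let $G$ be connected. Then $Y'$ is obtained from $\tilde Y$ by successively removing finitely many smooth closed invariant strata $S$. Each $S$ comes with a cocharacter $\lambda$, with centralizer $L$, and a smooth $L$-stable subvariety $F\subset S^\lambda$ such that $A_G^*(S)\simeq A_L^*(F)$ by restriction. Along $F$, the weights of $\lambda$ on $\mathcal O(-E)$ and on the normal bundle of $S$ are nonzero.
\end{enumerate}
\end{theorem}

\noindent Part (2) is the Kempf--Ness stratification. It is constructed over affine open subsets of $X$, and the pieces glue because they are canonical once an invariant norm on cocharacters is fixed.

\subsection{Motives of the universal curve}
We use relative Chow motives over $\M_g$ as in \cite{PTY}. We write $A^*(B,M)$ for the Chow groups of the pullback of $M$ to $B$, so that $A^i(B,M\otimes\LL)=A^{i-1}(B,M)$. The class
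\[o=\frac{K}{2g-2}-\frac{\ka_1}{2(2g-2)^2}\]
satisfies $\pi_*o=1$ and $\pi_*(o^2)=0$. Any class $x$ on a base change of $\C$ is therefore uniquely of the form
\begin{equation}\label{kunneth}
x=\pi_*(ox)+x'+\pi_*(x)\,o,\qquad\pi_*x'=\pi_*(ox')=0.
\end{equation}
The projector $x\mapsto x'$ is the correspondence $\varpi=\Delta-o_1-o_2$.

Each irreducible representation $V_\lambda$ of $\Sp$ lifts to a motive $\V_\lambda$, a summand of $h(\C^{|\lambda|})$, and every $h(\C^n)$ is a sum of motives $\V_\lambda\otimes\LL^m$ \cite{Anc,PTY}. Let $\mathcal A$ be the category of finite sums of such motives. Taking the cohomology of a fiber gives a realization functor from $\mathcal A$ to graded representations of $\Sp$. We write $V_k$ and $\V_k$ when $\lambda=(1^k)$.

\begin{lemma}\label{motives}
The category $\mathcal A$ is closed under direct summands. Every morphism $f$ in $\mathcal A$ is the direct sum of an isomorphism and a morphism with zero realization. The source and target of the latter realize the kernel and cokernel of the realization of $f$.
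\end{lemma}
\begin{proof}
The realization is full, since equivariant maps between sums of the $V_\lambda$ are matrices of scalars. The motives in $\mathcal A$ are finite-dimensional in the sense of Kimura, so endomorphisms with zero realization are nilpotent \cite[\S9]{AK}. Hence an isomorphism between the realizations of two summands of objects of $\mathcal A$ lifts, and every lift is an isomorphism. This gives the first claim. For the second, write $f$ as a block matrix $(f_{ab})_{1\le a,b\le2}$ with $f_{11}$ invertible and the other blocks of zero realization. Row and column operations turn $f$ into $f_{11}\oplus(f_{22}-f_{21}f_{11}^{-1}f_{12})$.
\end{proof}

\noindent Since $\Pic^e$ is dominated by some $\C^n$, it follows that
\begin{equation}\label{jac}
h(\Pic^e)\simeq h(J)\simeq\bigoplus_{k=0}^g\V_k\otimes[g-k+1]_\LL.
\end{equation}
We also use the decomposition $h(J)=\bigoplus h^a(J)$, in which $[n]^*$ acts on $h^a(J)$ by $n^a$ \cite{DM}.

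The Gross--Schoen cycle is $\Gamma=\pi_*(\varpi_{01}\varpi_{02}\varpi_{03})\in A^2(\C^3)$, where $\pi$ forgets the factor $0$. The pushforward of $\Gamma^2$ to $\M_g$ equals that of $\varpi^3\in A^3(\C^2)$, which is
\begin{equation}\label{zhang}
\ka_1+6\pi_*(Ko)=\frac{2g+1}{2g-2}\,\ka_1;
\end{equation}
compare \cite{Zha}. In particular, $\Gamma$ and its exterior square are nonzero for $g\geq3$.

\begin{theorem}\label{inputs}
\begin{enumerate}
\item We have $A^*(\Hy_g)=\Q$, and $A^*(\Hy_g,\V_\lambda)=0$ for $0<|\lambda|\leq2g$.
\item For $|\lambda|\leq6$, the only nonzero groups $A^i(\M_3,\V_\lambda)$ are $A^0(\M_3)=\Q$, $A^1(\M_3)=\Q\ka_1$ and $A^2(\M_3,\V_3)=\Q\Gamma$.
\item For $g\geq3$, $k>0$ and $i\leq1$, we have $A^i(\M_g,\V_k)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Over $\Hy_g$, the Chow ring of $\C^n$ is tautological for $n\leq2g+6$ by \cite{CL1} and excision along the diagonals. The tautological ring is isomorphic to $H^*(C^n)^{\Sp}$ by \cite{Tav}. This gives (1). Over $\M_3$, the Chow ring of $\C^n$ is tautological for $n\leq8$ by \cite{CL2}, and the tautological groups with coefficients in $\V_\lambda$ are listed in \cite{PTY}. This gives (2). Part (3) holds because $A^1(\C^k)$ is spanned by $\ka_1$, the canonical classes and the diagonals \cite{AC}.
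\end{proof}

\subsection{Tautological classes}\label{taut}
Let $d$ be even and put $\U=\U_B(2,d)$. Let $\E$ be the universal bundle, and let $\det:\U\to P:=\Pic^d$ be the determinant. Put $D=\frac14c_1(\E)^2-c_2(\E)$ and $\Theta(x)=-\frac12\pi_*(x^2)$. We name the components in (\ref{kunneth}) by
\[c_1(\E)=2u+\eta_0+d\,o,\qquad D=\beta+2\Psi-2\alpha\,o,\]
and we define $\theta,\sigma,\gamma$ by
\[\Theta(a\eta_0+b\Psi)=a^2\theta+ab\,\sigma+b^2\gamma.\]
Twisting $\E$ by a line bundle $\ell$ from the base adds $c_1(\ell)$ to $u$ and fixes $\eta_0,\Psi,\theta,\alpha,\beta,\sigma,\gamma$.

Similarly, the universal line bundle over $\sPic^e$ has first Chern class $t_L+\eta_L+e\,o$, where $\eta_L$ comes from $\C\times\Pic^e$. The formula for $\Gm$-gerbes gives $A^*(\sPic^e)=A^*(\Pic^e)[t_L]$, also after base change \cite{Lar}, \cite[\S1]{GS}.

The map $(L_1,L_2)\mapsto(L_1L_2,L_1L_2^{-1})$ from $\Pic^{d/2}\times\Pic^{d/2}$ to $P\times J$ induces an isomorphism of motives, by Lemma \ref{motives}. Restriction to the bundles $L_1\oplus L_2$ is therefore a homomorphism
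\[\rho:A^*(\U)\to A^*(P\times J)[t,u],\qquad\text{with}\quad\rho(D)=(t+\eta)^2.\]
Here $t=\frac12(t_{L_1}-t_{L_2})$, and $\eta=\frac12(\eta_{L_1}-\eta_{L_2})$ is a class on $\C\times J$ with $[n]^*\eta=n\eta$. Put $\vartheta=\Theta(\eta)$, which on the fibers of $J$ is a positive multiple of the theta class. Then
\begin{equation}\label{rho}
\rho(\alpha)=\vartheta,\qquad\rho(\beta)=t^2+\pi_*(o\eta^2),\qquad\rho(\Psi)=t\eta+\tfrac12(\eta^2)'.
\end{equation}

\subsection{Stable pairs}\label{pairs}
Tensoring with the canonical bundle identifies the stacks for $d$ and $d+4g-4$, so we may take $d$ as large as we wish. Let $\mathcal Y$ be the stack of pairs $(E,s)$ in which $E$ is semistable and $s$ is a nonzero section lying in no line subbundle of degree $d/2$. It is open in the vector bundle $\pi_*\E$ over $\U$, and its complement has codimension at least $d/2$ in each fiber.

This is the last of the spaces of stable pairs of Thaddeus \cite[\S\S1--3]{Tha}, whose construction applies to families. It is smooth and projective over the base, and it surjects onto $U_B(2,d)$. After base change along a surjection $\C^n\to P$, it is obtained from a projective bundle over $\C^n$ by blowups and blowdowns along projective bundles over products $\C^n\times\operatorname{Sym}^i\C$. Hence $h(\mathcal Y)\in\mathcal A$.

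The cohomology of $\mathcal Y_C$ is pure, so it is a quotient of $H^*(\U_C)$. The latter is generated by invariant classes and two anticommuting copies of $V_1$ \cite{AB}. Thus only $V_\lambda$ with $|\lambda|\leq2g$ occur in $H^*(\mathcal Y_C)$.

\section{Arbitrary rank}\label{anyrank}
\noindent Let a reductive group $G$ act on a smooth variety $Y$ with a good quotient $p:Y\to X$. A cocharacter $\lambda$ of $G$ with centralizer $L$ gives a homomorphism $L\times\Gm\to G$, and hence a morphism $[Y^\lambda/L]\times B\Gm\to[Y/G]$.

\begin{defi}
A class $x\in A^*_G(Y)$ is \emph{rigid} if, for every $\lambda$, its pullback to $A_L^*(Y^\lambda)[t]$ is independent of $t$.
\end{defi}

\noindent Rigidity is preserved by pullback along $G$-equivariant maps. Classes from $X$ are rigid, because the map $[Y^\lambda/L]\times B\Gm\to X$ factors through the first projection.

\begin{lemma}\label{constant}
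If the dimension of the stabilizers is constant, then $p^*$ is an isomorphism onto the rigid classes.
\end{lemma}
\begin{proof}
We may assume that $[Y/G]$ is connected. All orbits are closed. By Luna's slice theorem, the identity components of the stabilizers are conjugate to one connected reductive subgroup $R$. Let $N$ be its normalizer and put $W=Y^R$. Then $Y\simeq G\times_NW$, and $N/R$ acts on the smooth variety $W$ with finite stabilizers and good quotient $X$. Hence $A^*(X)=A^*_{N/R}(W)$.

The identity component $N^\circ$ is reductive, so there is an isogeny $R\times H\to N^\circ$ with $H\subset N^\circ$ a connected subgroup centralizing $R$. As $R$ acts trivially on $W$, we get
\[A^*_{N^\circ}(W)=A_H^*(W)\otimes A^*(BR),\qquad A^*_{N^\circ/R}(W)=A^*_H(W).\]
An element of the first ring is a polynomial function, with values in $A^*_H(W)$, on the cocharacters of a maximal torus of $R$. For a rigid class this function is constant on every line through the origin, so it is constant. Taking invariants under $N/N^\circ$ shows that $p^*$ is injective and that its image contains every rigid class.
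\end{proof}

\begin{lemma}\label{detect}
In the situation of Theorem \ref{kirwan}, the map $A^*_G(Y)\to A_G^*(Y')\oplus A_G^*(Z)$ is injective.
\end{lemma}
\begin{proof}
We use the argument of Atiyah and Bott. We may replace $G$ by its identity component. Let $x$ be in the kernel. It is enough to show that its pullback $\tilde x$ to $\tilde Y$ vanishes.

The bundle $\mathcal O(-E)$ is equivariantly trivial away from $E$, so each $F$ in Theorem \ref{kirwan}(2) lies in $E$. Since $x|_Z=0$, the class $\tilde x$ vanishes on $F$, and hence on the stratum $S$.

We now add the strata to $Y'$ one at a time. Suppose that $S$ is closed in an invariant open set $O$, and that $\tilde x$ vanishes on $O\setminus S$. Then $\tilde x|_O$ is the pushforward of some $y\in A^*_G(S)=A^*_L(F)$. Restricting to $S$ gives $ye=0$, where $e$ is the top Chern class of the normal bundle. The ring homomorphism $A_L^*(F)\to A_L^*(F)[t]$ defined by $\lambda$ is injective, since setting $t=0$ is a left inverse. On each component it sends $e$ to a polynomial whose leading coefficient is the product of the normal weights, a nonzero integer. Hence $y=0$ and $\tilde x|_O=0$.
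\end{proof}

\begin{theorem}\label{descent}
The map $p^*:A^*(X)\to A^*_G(Y)$ is injective, and its image is the ring of rigid classes.
\end{theorem}
\begin{proof}
We use induction on the maximal dimension of a stabilizer; Kirwan's blowups are also the main tool of \cite{ES}. By Lemma \ref{constant}, we may assume that we are in the situation of Theorem \ref{kirwan}. The theorem holds for $Z$ by that lemma, and for $Y'$ and $E'=E\cap Y'$ by induction. The quotient of $Z$ is $T=p(Z)$. The quotient of $E'$ is the reduced preimage $T'$ of $T$ in $X'$, because $E'$ is the set-theoretic preimage of $T$ in $Y'$.

If $p^*c=0$, then $c$ vanishes on $X'$ and on $T$. So $c=0$ by Theorem \ref{kimura}.

Let $x$ be rigid. Its pullbacks to $Y'$ and $Z$ come from classes $c'\in A^*(X')$ and $c_T\in A^*(T)$. These agree on $T'$, since both pull back to $x|_{E'}$ and $A^*(T')\to A^*_G(E')$ is injective. By Theorem \ref{kimura} they come from a class $c\in A^*(X)$. Now $x-p^*c$ vanishes on $Y'$ and on $Z$, so it is zero by Lemma \ref{detect}.
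\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Write $B=[B'/G_0]$ with $G_0$ finite. The relative Quot construction \cite{Sim} presents $\U_B(r,d)$ as $[Y/G]$, where $G=\mathrm{GL}_N\times G_0$ and $Y$ is smooth with good quotient $U_B(r,d)$. The stack $[Y^\lambda/L]$ parametrizes graded bundles $\bigoplus_wE_w$, whose nonzero pieces are semistable of slope $d/r$. The morphism in the definition of rigidity is $((E_w),\ell)\mapsto\bigoplus E_w\otimes\ell^w$.

Let $x$ satisfy the condition of Theorem \ref{A}, and pull it back along $((E_w),(\ell_w))\mapsto\bigoplus E_w\otimes\ell_w$. Applying the condition to one summand and the sum of the others shows that the result is independent of each $c_1(\ell_w)$. So $x$ is rigid. Conversely, classes from $U_B(r,d)$ satisfy the condition, since the composite of $\mu_{r_1}$ with the map to $U_B(r,d)$ does not depend on $\ell$. We conclude by Theorem \ref{descent}.
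\end{proof}

\section{Even degree}\label{even}
\noindent From now on $r=2$ and $d$ is even.

\subsection{The cohomology of a fiber}
Fix a curve $C$ and a symplectic basis $a_1,\dots,a_{2g}$ of $H^1(C)$. For a class $x=\sum x_i\otimes a_i$ of even degree we have $\Theta(x)=\sum_{i\leq g}x_ix_{g+i}$. An element $v\in V_k\subset\bigwedge^kV_1$ is a polynomial in $2g$ anticommuting variables, and $v(x)$ denotes its value at the $x_i$.

By \cite{AB} we have $H^*(\U_C)=H^*(P_C)\otimes H[u]$, where $H$ is generated by $\alpha$, $\beta$ and the $\Psi_i$. On the stack of all bundles these generators are free. The Lefschetz decomposition of the exterior algebra on the $\Psi_i$ gives
\[H=\bigoplus_{k=0}^gV_k\otimes H_j,\qquad j=g-k,\]
where $V_k$ is embedded by $v\mapsto v(\Psi)$ and $H_j$ is a quotient of $\Q[\alpha,\beta,\gamma]/(\gamma^{j+1})$. We keep the convention $j=g-k$.

The Harder--Narasimhan strata have codimensions $2i+g-1$, for $i\geq1$, and cohomology $H^*(P_C\times J_C)[t,u]$. Their Gysin sequences are short exact \cite{AB} and compatible with monodromy. The representation $V_k$ first occurs in degree $k$ in $H^*(J_C)$, while $v(\Psi)$ has degree $3k$. So the Hilbert series of $H_j$ is
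\begin{equation}\label{hj}
h_j(q)=\frac{[j+1]_{q^3}-q^{j+1}[j+1]_q}{(1-q)(1-q^2)}.
\end{equation}

Put $\Phi=\sum\varphi_nz^n$ and $F=\sum\zeta_nz^n$. Then (\ref{polys}) says that
\begin{equation}\label{ode}
\Phi=(1-\beta z^2)F,\qquad\frac{d\Phi}{dz}=(2\alpha-2\gamma z^2)F,\qquad\text{and so}\qquad\frac{d\Phi}{dz}-2\alpha\Phi=2\xi z^2F.
\end{equation}

For $\epsilon\in\{0,1\}$, consider $-R\pi_*(\E\otimes L^{-1})$ with $L$ of degree $d/2+\epsilon$. It has rank $2g-2+2\epsilon$. Twist it formally by the divisor class $t_L-u$, and let $e_\epsilon(z)$ be the resulting Chern polynomial. By Grothendieck--Riemann--Roch, its coefficients are defined on $\U\times\Pic^{d/2+\epsilon}$. On any open set where $\operatorname{Hom}(L,E)=0$, the complex is a vector bundle, and the coefficients vanish above its rank. This applies on all of $\U$ if $\epsilon=1$, and on $\U^s$ if $\epsilon=0$.

The next calculation follows Zagier's treatment of odd degree \cite{Zag}; for $\epsilon=1$ see also \cite{Kiem,LMP}. Put $y=\frac12\eta_0-\eta_L$.

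\begin{lemma}\label{mumford}
For $v\in V_k$ we have, in $H^*(\U_C)[[z]]$,
\[\int_{\Pic_C^{d/2+\epsilon}}v(y)\,e_\epsilon(z)=2^gz^{g+k}(1-\beta z^2)^{\epsilon-1}\Phi(z)\,v(\Psi).\]
In particular, $\varphi_n=0$ in $H_j$ for $n\geq j+1$.
\end{lemma}
\begin{proof}
We may compute in the free algebra, with $\tau=\sqrt\beta$ and $\tau^{-1}$ adjoined. There $D=x^2$ for $x=\tau+\Psi/\tau-(\xi/\tau^3)o$. The Chern roots of the twist of $\E\otimes L^{-1}$ are $\pm x+y-\epsilon o$. By Grothendieck--Riemann--Roch, a root with K\"unneth decomposition $w_0+w_1+w_2o$ contributes the factor
\[(1+zw_0)^{g-1-w_2}\exp\frac{z\Theta(w_1)}{1+zw_0}\]
to $e_\epsilon(z)$. The product of the two factors is
\[(1-\beta z^2)^{g-1+\epsilon}\left[\Big(\frac{1+\tau z}{1-\tau z}\Big)^{\xi/\tau^3}e^{2\gamma z/\beta}\right]\exp\frac{2z\,\Theta(y-z\Psi)}{1-\beta z^2}.\]
The bracket has logarithmic derivative $(2\alpha-2\gamma z^2)/(1-\beta z^2)$, so it equals $\Phi$. It remains to show that
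\[\int v(y)\exp\big(c\,\Theta(y-z\Psi)\big)=c^gz^kv(\Psi).\]
By equivariance we may take $v(y)=y_1\cdots y_k$. The integral is invariant under translation of the odd variables $y_i$, so it equals $\int\prod_{i\leq k}(y_i+z\Psi_i)\exp(c\sum y_iy_{g+i})$. Only the term $z^k\Psi_1\cdots\Psi_k$ of the product contributes. The last assertion follows because $e_1(z)$ has degree at most $2g$.
\end{proof}

Put $R_j=\Q[\alpha,\beta,\gamma]/(\zeta_{j-1},\zeta_j,\zeta_{j+1})$, so that $R_0=R_1=0$. By the recursion, $\zeta_n=0$ in $R_j$ for all $n\geq j-1$.

\begin{lemma}\label{ci}
For $j\geq2$, the ring $R_j$ is a complete intersection with Hilbert series $\binom{j+1}{3}_q$ and socle degree $3j-6$. Multiplication by $\gamma$ defines an injection $R_j\to R_{j+1}$.
\end{lemma}
\begin{proof}
At a common zero of the three relations, $F$ is a nonzero polynomial, say of degree $m$. By (\ref{ode}) it satisfies $(1-\beta z^2)\,dF/dz=2(\alpha+\beta z-\gamma z^2)F$. The coefficients of $z^{m+2}$, $z^{m+1}$ and $z^m$ give in turn $\gamma=0$, $(m+2)\beta=0$ and $\alpha=0$. This proves the first statement.

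The recursion shows that $\gamma\zeta_n\in(\zeta_{n+1},\zeta_{n+2},\zeta_{n+3})$, so multiplication by $\gamma$ is well defined. Its cokernel is $\Q[\alpha,\beta,\gamma]/(\zeta_j,\zeta_{j+1},\gamma)$, a complete intersection of length $\binom{j+1}2$. This equals $\dim R_{j+1}-\dim R_j$, so the map is injective.
\end{proof}

On a fiber, (\ref{rho}) gives a homomorphism $\rho:H\to H^*(J_C)[t]$ with
\[\alpha\mapsto\vartheta,\qquad\beta\mapsto t^2,\qquad\gamma\mapsto t^2\vartheta,\qquad v(\Psi)\mapsto t^kv(\eta).\]

\begin{theorem}\label{fiber}
\begin{enumerate}
\item The image of $\rho$ is $\bigoplus_kt^kV_k\otimes\Q[\vartheta,t^2]/(\vartheta^{j+1})$, and its kernel is $\xi H$.
\item The classes whose image is independent of $t$ form the subring $\bigoplus_{i=0}^g\Q\alpha^i\oplus\xi H$.
\item The ring $R=H/\operatorname{Ann}(\xi)$ equals $\bigoplus_kV_k\otimes R_j$. It satisfies Poincar\'e duality, with top cohomological degree $6g-12$.
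\end{enumerate}
\end{theorem}
\begin{proof}
The Lefschetz decomposition of $H^*(J_C)$ gives the image, and shows that the kernel on $H_j$ is $(\xi,\alpha^{j+1})$. Modulo $\xi$ we have $\Phi=e^{2\alpha z}$ by (\ref{ode}). The relation $\varphi_{j+1}=0$ therefore puts $\alpha^{j+1}$ in $\xi H_j$. This proves (1) and (2).

By (\ref{ode}) we have $2\xi\zeta_n=(n+3)\varphi_{n+3}-2\alpha\varphi_{n+2}$, which vanishes in $H_j$ for $n\geq j-1$. So multiplication by $\xi$ is a surjection $R_j\to\xi H_j$. By (1) and (\ref{hj}), its target has Hilbert series
\[h_j(q)-\frac{[j+1]_q}{1-q^2}=q^3\,\frac{(1-q^{j-1})(1-q^j)(1-q^{j+1})}{(1-q)(1-q^2)(1-q^3)}.\]
By Lemma \ref{ci} the surjection is bijective, which gives the decomposition of $R$.

Consider the product on $R$ followed by projection to the socle of $V_0\otimes R_g$. Distinct isotypic components are orthogonal. For $v,w\in V_k$, the invariant component of $v(\Psi)w(\Psi)$ is $\langle v,w\rangle\gamma^k$, where $\langle\ ,\ \rangle$ is the nondegenerate form on primitive classes. By Lemma \ref{ci}, multiplication by $\gamma^k$ maps the socle of the Gorenstein ring $R_j$ onto that of $R_g$. The pairing on $V_k\otimes R_j$ is therefore perfect.
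\end{proof}

\subsection{The Chow ring of the stack}
Put $\mathbf H=\bigoplus_k\V_k\otimes\LL^kh_j(\LL)$. This sum is finite in each cohomological degree, and its realization is $H$. Choose a basis of each $H_j$ consisting of monomials in $\alpha,\beta,\gamma$. To such a monomial $m$ we attach the class $m\prod_{i=1}^k\mathrm{pr}_i^*\Psi$ on $\C^k\times\U$. Viewed as correspondences and combined with $\det^*$, these classes define a map
\begin{equation}\label{stack}
A^*(B,h(P)\otimes\mathbf H)[u]\to A^*(\U_B(2,d)).
\end{equation}

\begin{lemma}\label{stacklemma}
The map (\ref{stack}) is bijective for every $B$.
\end{lemma}
\begin{proof}
Fix a codimension $i$. Choose $n>2i+2g$, and take $d$ large compared with $n$ in \S\ref{pairs}. Then $A^i(\U)=A^i(\mathcal Y)$, and $H^*(\U_C)=H^*(\mathcal Y_C)$ in degrees at most $n$.

Let $M$ be the part of $h(P)\otimes\mathbf H\otimes\bigoplus_{a\geq0}\LL^a$ of cohomological degree at most $n$. Our correspondences, multiplied by the powers $u^a$, give a morphism $M\to h(\mathcal Y)$ over $\M_g$. Its realization is an isomorphism in degrees at most $n$. By Lemma \ref{motives} it is the inclusion of a summand. The complement is a sum of motives $\V_\lambda\otimes\LL^b$ with $|\lambda|+2b>n$ and $|\lambda|\leq2g$. These have $b>i$, so they contribute nothing to $A^i$ over any base.
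\end{proof}

\noindent The condition of Theorem \ref{A} for $r_1=2$ now says that a class does not involve $u$. Hence
\begin{equation}\label{ranktwo}
A^*(U_B(2,d))=\{x\in A^*(B,h(P)\otimes\mathbf H):\ \rho(x)\text{ is independent of }t\}.
\end{equation}

\subsection{Arbitrary families of curves}
\begin{proof}[Proof of Theorem \ref{C}]
Apply $\rho$ to the correspondences above and discard the terms independent of $t$. The results do not involve $P$, and they are invariant under $(t,\eta)\mapsto(-t,-\eta)$. They define a morphism
\[\bar\rho:\mathbf H\to\mathbf N:=\bigoplus_{m\geq1,\ a\equiv m\bmod2}h^a(J)\otimes\LL^m,\]
where $m$ records the power of $t$. By (\ref{ranktwo}) and (\ref{jac}), the ring $A^*(U_B(2,d))$ is the kernel of $1\otimes\bar\rho$ on $A^*(B,h(J)\otimes\mathbf H)$.

By Theorem \ref{fiber}, the kernel of the realization of $\bar\rho$ is the realization of $\mathbf K$. The image consists of the terms $t^mV_k\vartheta^i$ with $m\geq k$, so the cokernel is the realization of $\mathbf Q$.

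Give $\eta$ weight $1$ and $t$ weight $2$. By (\ref{rho}), the images of $\alpha,\Psi,\beta,\gamma$ have weights at most $2,3,4,6$. So $\bar\rho$ maps $\mathbf H^{\leq n}$ to $\mathbf N^{\leq n}$, where the superscript is the cohomological degree. In all large degrees, the induced maps on graded pieces are isomorphisms by Lemma \ref{motives}. For $n$ large, we may therefore replace $\bar\rho$ by $\mathbf H^{\leq n}\to\mathbf N^{\leq n}$ without changing the kernel on Chow groups. By Lemma \ref{motives}, this morphism is the sum of an isomorphism and a morphism $\delta:\mathbf K\to\mathbf Q$ with zero realization. This gives the exact sequence.

Let $g\geq3$ and suppose that $\delta=0$. Then $\bar\rho(\xi+x)=0$ for some $x\in A^3(\M_g,\mathbf H)$ that vanishes in the cohomology of the fibers. By Theorem \ref{inputs}(3), such an $x$ is a sum of two kinds of terms: polynomials in $\alpha,\beta$ with coefficients in $A^{>0}(\M_g)$, and classes $\pi_*(w\Psi)$ with $w\in A^2(\C)$. By (\ref{rho}), the coefficient of $t$ in $\rho(x)$ is linear in $\eta$. On the other hand, (\ref{rho}) gives
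\[\rho(\xi)=\tfrac12\,t\,\pi_*(\eta^3)+(\text{terms independent of }t).\]
Separating the eigenspaces of $[n]^*$, we obtain $\pi_*(\eta^3)=0$.

Pull this relation back along $\C^3\to J$, $(x_i)\mapsto\sum n_i((2g-2)x_i-K)$. The class $\eta$ becomes $(g-1)\sum n_i\varpi_{0i}$. The coefficient of $n_1n_2n_3$ then gives $\Gamma=0$, which contradicts (\ref{zhang}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For $g=3$ we have $\mathbf K=[7]_\LL\oplus\LL^3\oplus(\V_1\otimes\LL^4)$ and $\mathbf Q=\V_3\otimes\LL$. We use Theorem \ref{inputs}(2) throughout.

There are no nonzero morphisms $\V_1\otimes\LL^4\to\mathbf Q$, since $V_1\otimes V_3$ contains neither $V_0$ nor $V_3$. The group $\operatorname{Hom}(\LL^m,\mathbf Q)=A^{m-1}(\M_3,\V_3)$ is $\Q\Gamma$ for $m=3$ and zero otherwise. As $\delta\neq0$, we may change basis in the two copies of $\LL^3$ so that $\delta$ is $\Gamma$ on the middle summand of $\mathbf K$ and zero on the others.

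By (\ref{jac}), the Hilbert series of $A^*(\M_3,h(J))$ is $[2]_q[4]_q+q^2$. That of $A^*(\M_3,h(J)\otimes\V_1)$ is $q[2]_q[3]_q+q^2[2]_q$, the two terms coming from $\LL\subset\V_1\otimes\V_1$ and $\V_3\subset\V_2\otimes\V_1$.

On each summand $\LL^i$ of $h(J)$, the map $1\otimes\Gamma$ kills $\ka_1$ and does not kill $1$. On the summand $\V_3$ it sends $\Gamma$ to its exterior square, which is nonzero by (\ref{zhang}). Its kernel thus has Hilbert series $q[4]_q$. The total is
\[[7]_q\big([2]_q[4]_q+q^2\big)+q^4[4]_q+q^4\big(q[2]_q[3]_q+q^2[2]_q\big),\]
which expands to the stated polynomial.
\end{proof}

\subsection{The hyperelliptic locus}
For the rest of this section $B=\Hy_g$. By Theorem \ref{inputs}(1), restriction to a fiber gives an isomorphism
\begin{equation}\label{franchetta}
A^*(\mathcal X)\simeq H^*(\mathcal X_C)^{\Sp}
\end{equation}
for $\mathcal X=\mathcal Y$ and for $\mathcal X=\Pic^{d/2}\times\Pic^{d/2}$. By Lemma \ref{stacklemma} it also holds for $\mathcal X=\U$. For the stack of all rank two bundles, this is the main theorem of \cite{GS}.

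\begin{lemma}\label{invariants}
The map $\mathcal P\to(H^*(P_C)\otimes H)^{\Sp}$ is surjective, and it induces $\mathcal P/I\simeq(H^*(P_C)\otimes R)^{\Sp}$. The latter ring has Hilbert series $s_g(q)$ and is Gorenstein with socle degree $4g-6$.
\end{lemma}
\begin{proof}
In the exterior algebra on the components of $\eta_0$ and $\Psi$, we have $\Theta(a\eta_0+b\Psi)^{g+1}=0$. The coefficients of this identity give $p_k\theta^{g-k+1}=p_k\gamma^{g-k+1}=0$ for $k\leq g$. So $p_k$, which has bidegree $(k,k)$, is primitive in both sets of variables. Modulo $\theta$ it equals $\binom{g+1}k\sigma^k$. This is nonzero, because $\sigma^k$ contains the monomial $\prod_{i\le k}(\eta_0)_i\Psi_{g+i}$, which occurs in no multiple of $\theta$. Hence $p_k$ spans $(V_k\otimes V_k)^{\Sp}$.

It follows that
\[(H^*(P_C)\otimes R)^{\Sp}=\bigoplus_{k=0}^{g-2}p_k\cdot\Q[\theta]/(\theta^{j+1})\otimes R_j,\]
and that the same formula holds for $H$, with $H_j$ in place of $R_j$ and $0\leq k\leq g$. This gives the surjectivity and the Hilbert series, and shows that $I$ maps to zero in the displayed ring.

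The polynomial $p_k$ has degree $k$ in $\sigma$, with a nonzero rational leading coefficient. So $\mathcal P/(p_{g-1})$ is spanned over $\Q[\theta,\alpha,\beta,\gamma]$ by $p_0,\dots,p_{g-2}$. The other generators of $I$ then bound $\dim\mathcal P/I$ by the dimension of the displayed sum, which proves the isomorphism. Finally, $H^*(P_C)\otimes R$ satisfies Poincar\'e duality by Theorem \ref{fiber}(3), and so does its ring of invariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By (\ref{franchetta}), the condition in (\ref{ranktwo}) can be tested in the cohomology of a fiber. Theorem \ref{fiber} and Lemma \ref{invariants} then give
\[A^*(U)=\Big(H^*(P_C)\otimes\Big(\bigoplus_{i=0}^g\Q\alpha^i\oplus\xi H\Big)\Big)^{\Sp}=\bigoplus_{0\leq a,b\leq g}\Q\,\theta^a\alpha^b\ \oplus\ \xi\cdot(\mathcal P/I).\]
This yields the Hilbert series, and a surjection from $\Q[\theta,\alpha]+\xi\mathcal P$ which kills $\theta^{g+1}$, $\varphi_{g+1}$ and $\xi I$. Since $\varphi_{g+1}\equiv(2\alpha)^{g+1}/(g+1)!$ modulo $\xi$, the quotient by these elements is spanned by the summands on the right. So there are no further relations.
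\end{proof}

\subsection{The stable locus}
\begin{proof}[Proof of Corollary \ref{B1}]
Let $\mathfrak b$ be the kernel of the surjection $A^*(\U)\to A^*(\U^s)$. The stack of extensions $0\to L_1\to E\to L_2\to0$ with $\deg L_i=d/2$ is projective over $\U$, with image $\U\setminus\U^s$. So $\mathfrak b$ consists of pushforwards from this stack. The class $\xi$ vanishes there, because $\rho(\xi)=0$ by (\ref{franchetta}). The projection formula gives $\mathfrak b\subset\operatorname{Ann}(\xi)$. By Lemma \ref{invariants}, this annihilator is generated by $I$.

Conversely, the classes $p_k\theta^{g-k+1}$ vanish already on $\U$. Let $\tilde p_k$ be the class on $\U\times\Pic^{d/2}$ obtained from $p_k$ by replacing $\Psi$ with $y$ in the definitions of $\sigma$ and $\gamma$. On a fiber it lies in $V_k\otimes V_k$. By Lemma \ref{mumford} and (\ref{franchetta}), the pushforward of $\tilde p_ke_0(z)$ to $\U$ is $2^gz^{g+k}F(z)p_k$. Over $\U^s$, the polynomial $e_0(z)$ has degree at most $2g-2$. Hence $p_k\zeta_n\in\mathfrak b$ for $k\le g-1$ and $n\geq g-k-1$. This includes $p_{g-1}=p_{g-1}\zeta_0$.

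Thus $A^*(\U^s)=(\mathcal P/I)[u]$. Stable bundles have only scalar automorphisms, so Theorem \ref{descent} identifies $A^*(U^s)$ with the classes independent of $u$. The remaining statements are in Lemma \ref{invariants}.
\end{proof}

\subsection{Chow groups}
\begin{proof}[Proof of Corollary \ref{B2}]
Take $d$ large. A nonzero class in $A^i(U)$ has nonzero pullback to $\mathcal Y$, which is proper and surjective over $U$. By (\ref{franchetta}) and Poincar\'e duality on $\mathcal Y_C$, it pairs nontrivially with the pushforward of a cycle on $\mathcal Y$. It therefore suffices to prove that $\dim A_{2g-1+i}(U)\leq\dim A^i(U)$.

Put $\mathcal Z=\Pic^{d/2}\times\Pic^{d/2}$. Excision gives an exact sequence
\[A_{2g-1+i}(\mathcal Z)\to A_{2g-1+i}(U)\to A^{4g-3-i}(U^s)\to0.\]
By Corollary \ref{B1}, the dimension of the last group is the coefficient of $q^i$ in $q^3s_g(q)$. By Theorem \ref{B}, it remains to bound the rank of the first map by the coefficient of $q^i$ in $[g+1]_q^2$.

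Let $\mathcal W$ parametrize pairs $(E,s)\in\mathcal Y$ together with a line subbundle $L_1\subset E$ of degree $d/2$. Let $f:\mathcal W\to\mathcal Y$ be the projection, and let $b:\mathcal W\to\mathcal Z$ be given by $(L_1,E/L_1)$. The two induced maps to $U$ agree. The image of $s$ in $E/L_1$ has a divisor of zeros $G$, and the fiber of $\mathcal W$ over $(L_1,G)$ is $\mathbb P(H^0(L_1|_G))$; see \cite[\S3]{Tha}. So $b$ is a tower of two fibrations in projective spaces, of dimensions $d/2-g$ and $d/2-1$. Hence (\ref{franchetta}) holds for $\mathcal W$, and $H^*(\mathcal W_C)=H^*(\mathcal Z_C)[t,u]$ in degrees at most $4g$.

In these degrees $f^*$ is the map $\rho$. By Theorem \ref{fiber}(1),
\[N:=\{x\in H^*(\mathcal Z_C):b^*x\in\operatorname{im}f^*\}=H^*(P_C)\otimes\Q[\vartheta]/(\vartheta^{g+1}).\]
Poincar\'e duality gives $N^\perp=b_*(\ker f_*)$. Take invariants and apply (\ref{franchetta}) to $\mathcal W$, $\mathcal Y$ and $\mathcal Z$. Every class in $(N^\perp)^{\Sp}\subset A_*(\mathcal Z)$ is then $b_*w$ for a cycle class $w$ with $f_*w=0$, so it maps to zero in $A_*(U)$. The first map of the sequence thus factors through the dual of the degree $i$ part of $N^{\Sp}=\Q[\theta,\vartheta]/(\theta^{g+1},\vartheta^{g+1})$. This is the required bound.
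\end{proof}

\section{Generators in terms of tautological classes}\label{kappa}
\noindent Following \cite{Lar,Sah1}, put $\ka_{a,b,c}=\pi_*(K^{a+1}c_1(\E)^bc_2(\E)^c)$. Over $\Hy_g$ we have $o=K/(2g-2)$, $o^2=0$ and $u=\ka_{0,1,0}/(4g-4)$. The definitions in \S\ref{taut} give
\[\pi_*(c_1(\E)^2)=4du-2\theta,\qquad\pi_*(c_1(\E)D)=d\beta-4u\alpha-2\sigma,\qquad\pi_*(D^2)=-4\alpha\beta-8\gamma.\]
Together with $\alpha=-\frac12\pi_*D$ and $\beta=\pi_*(oD)$, these yield
\begin{gather*}
\theta=\frac{d\,\ka_{0,1,0}}{2g-2}-\frac{\ka_{-1,2,0}}2,\qquad
\alpha=\frac{\ka_{-1,0,1}}2-\frac{\ka_{-1,2,0}}8,\qquad
\beta=\frac{\ka_{0,2,0}-4\ka_{0,0,1}}{8g-8},\\
\sigma=\frac{d\beta}2-2u\alpha-\frac{\ka_{-1,3,0}}8+\frac{\ka_{-1,1,1}}2,\qquad
\gamma=-\frac{\alpha\beta}2-\frac{\ka_{-1,4,0}-8\ka_{-1,2,1}+16\ka_{-1,0,2}}{128}.
\end{gather*}
For $g=2$ we have $I=(\theta^3,\alpha,\beta,\sigma,\gamma)$ and $\varphi_3=\frac23(2\alpha^3+\xi)$. Theorem \ref{B} then gives $\Q[\theta,\alpha]/(\theta^3,\alpha^4)$, and the generators of \cite[Theorem A]{Sah1} are $\nu=2\alpha$ and $\tilde Z=4\theta$.

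\end{document}
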